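\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{redrule}{Rule}
\newcommand{\OV}{\mathcal{O}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\WK}{\textsf{WK}[1]}
\newcommand{\collapse}{\ensuremath{\textsf{NP}\subseteq\textsf{coNP/poly}}}

\title{Kernelization Dichotomies for Clustering with Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $p$ and $q$, the $(p,q)$-editing problem asks whether $k$ edge modifications suffice to leave every vertex of a graph in at most $p$ maximal cliques and every edge in at most $q$. The cases $p=q$ and $p=\infty$ are the vertex-overlap and edge-overlap clustering models of Fellows et al.~\cite{fellows}. We determine which of their deletion, completion, and editing problems have polynomial kernels, for both models and every overlap number. More generally, unless \collapse, editing has a polynomial kernel exactly when $q=1$, and completion has one only when it is solvable in polynomial time. In particular, \{claw, diamond\}-free editing has a polynomial kernel and \{claw, diamond\}-free completion has none. Every problem for which we exclude a kernel is also \WK-hard, and is \NP-hard to approximate within any polynomial of the optimum.
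\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a given class by changing at most $k$ adjacencies. We speak of \emph{deletion}, \emph{completion}, or \emph{editing} according as we may remove edges, insert edges, or do both. The best-known target is the class of \emph{cluster graphs}, the disjoint unions of cliques. Since real clusters often overlap, Fellows, Guo, Komusiewicz, Niedermeier, and Uhlmann~\cite{fellows} proposed to take the maximal cliques as clusters and to bound how many of them meet at a vertex or at an edge.

For $1\le q\le p\le\infty$ with $q$ finite, let $\OV(p,q)$ be the class of graphs in which each vertex lies in at most $p$ maximal cliques and each edge in at most $q$. We call the three corresponding problems \emph{$(p,q)$-deletion}, \emph{$(p,q)$-completion}, and \emph{$(p,q)$-editing}. The \emph{$s$-vertex-overlap} and \emph{$s$-edge-overlap} classes of~\cite{fellows} are $\OV(s,s)$ and $\OV(\infty,s)$. Fellows et al.\ classified the classical complexity of these six families of problems and proved them fixed-parameter tractable for fixed $s$. What remained was the existence of \emph{polynomial kernels}: polynomial-time algorithms that replace an instance by an equivalent one whose size and parameter are polynomial in $k$.

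Only a few cases have been resolved. The class $\OV(1,1)$ consists of the cluster graphs, for which deletion and editing have polynomial kernels~\cite{gramm}. Fellows et al.\ gave polynomial kernels for $(\infty,1)$-deletion and $(2,2)$-deletion, and left the other problems open, as well as their approximability. The class $\OV(\infty,1)$ consists of the graphs with no induced diamond ($K_4$ minus an edge). Cao et al.~\cite{cao} found a polynomial kernel for its editing problem; see~\cite{tian} for the current bounds. For finite $p$, the class $\OV(p,1)$ consists of the \{diamond, $K_{1,p+1}$\}-free graphs. Cygan et al.~\cite{cygan} gave a polynomial kernel for deletion when $p=2$, that is, for \{claw, diamond\}-free deletion. The survey~\cite[Table~1]{survey} lists the corresponding completion and editing problems as open.

Many lower bounds are known when a single graph is forbidden~\cite{kratsch,caicai,marx,yuan}. They do not carry over to our classes, because forbidding further graphs can make a problem easier. We settle all the cases of both overlap models, and most of the cases between them; see Table~\ref{tab}.

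\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
class & deletion & completion & editing\\
\midrule
$p=q=1$ & yes \cite{gramm} & in \textsf{P} & yes \cite{gramm}\\
$q=1$, $2\le p<\infty$ & \textbf{yes} ($p=2$: \cite{cygan}) & \textbf{no} & \textbf{yes}\\
$q=1$, $p=\infty$ & yes \cite{fellows} & in \textsf{P} & yes \cite{cao}\\
\midrule
$p=q=2$ & yes \cite{fellows} & \textbf{no} & \textbf{no}\\
$q=2<p<\infty$ & open & \textbf{no} & \textbf{no}\\
$q=2$, $p=\infty$ & \textbf{no} & \textbf{no} & \textbf{no}\\
\midrule
$q\ge3$ & \textbf{no} & \textbf{no} & \textbf{no}\\
\bottomrule
\end{tabular}
\caption{Polynomial kernels for modification to $\OV(p,q)$. Bold entries are proved here. The negative ones hold unless \collapse.}
\label{tab}
\end{table}

Both directions turn on how a large clique reacts to a few modifications. When $q=1$, the clique cannot lose an edge cheaply, so modifications can spread only through small cliques. We show that some optimal solution stays within two steps of a polynomial number of vertices, and the kernel follows. When $q\ge2$, a large clique can be cheaply replaced by two overlapping ones. It then stores a bit and can pass it on to other cliques. We use such bits to encode systems of equations that may be huge, but all of whose solutions have few nonzero variables.

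\begin{theorem}\label{thm:main}
Fix $p$ and $q$, and assume $\NP\not\subseteq\textsf{coNP/poly}$.
\begin{enumerate}[(i)]
\item The $(p,q)$-editing problem has a polynomial kernel if and only if $q=1$.
\item The $(p,q)$-completion problem has a polynomial kernel if and only if $q=1$ and $p\in\{1,\infty\}$.
\item The $(p,q)$-deletion problem has a polynomial kernel if $q=1$ or $p=2$. It has none if $q\ge3$ or $(p,q)=(\infty,2)$.
\end{enumerate}
In particular, among the problems of Fellows et al.\ with $s\ge2$, only $2$-vertex-overlap deletion has a polynomial kernel.
\end{theorem}

The reductions give more. Problems that are hard for the class \WK{} are conjectured not to have even polynomial Turing kernels~\cite{hermelin}.

\begin{theorem}\label{thm:more}
Every problem for which Theorem~\ref{thm:main} excludes a polynomial kernel is \WK-hard. Unless $\textsf{P}=\NP$, for no constant $c$ does it have a polynomial-time algorithm that always finds a solution of size at most $(\mathrm{opt}+1)^c$.
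\end{theorem}

We do not settle deletion for $q=2<p<\infty$, a range that belongs to neither of the two models. It would also be interesting to know whether the degree of our kernel, which grows with $p$, can be made independent of $p$.

\medskip
\noindent\emph{Outline of the paper.} Section~\ref{sec:cliques} sets up the tools for controlling maximal cliques. Section~\ref{sec:kernel} gives the kernel. Sections~\ref{sec:finite} and~\ref{sec:infinite} give the lower bounds for finite and infinite $p$, and the two theorems are proved at the end.

\section{Maximal cliques and twins}\label{sec:cliques}

A \emph{solution} for a graph is a set of permitted modifications that puts it in $\OV(p,q)$. The maximal cliques containing a vertex or an edge correspond to the maximal cliques of its common neighborhood; there is exactly one if that neighborhood is empty. Hence a graph is diamond-free if and only if the neighborhood of every vertex induces a cluster graph. It is in $\OV(p,1)$ if and only if each of these cluster graphs also has at most $p$ components. In a diamond-free graph, a vertex outside a maximal clique has at most one neighbor in it.

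We describe reductions by weighted graphs. A \emph{template} is a graph $G$ with positive integer vertex weights $w$ and a threshold $W\ge2$. Its \emph{expansion} $G^w$ replaces each vertex $v$ by a clique of $w(v)$ true twins, the \emph{class} of $v$. A pair $uv$ is \emph{cheap} if $w(u)w(v)<W$. A vertex $v$ is \emph{light} if $w(v)=1$, \emph{heavy} if $w(v)=W$, and \emph{thick} if $w(v)^2\ge W$. Thus heavy vertices are thick and belong to no cheap pair.

A \emph{realization} of $G$ is a graph in $\OV(p,q)$ that is obtained from $G$ by permitted modifications of cheap pairs, and in which every thick vertex lies in at most $q$ maximal cliques. It is \emph{strong} if every vertex that is not light lies in at most $q$ maximal cliques. The sampling argument below is a variant of one used by Yuan~\cite[Lemma~4]{yuan}.

\begin{lemma}\label{lem:expand}
Let $G$ be a template.
\begin{enumerate}[(i)]
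\item A strong realization gives a solution for $G^w$ of size $\sum w(u)w(v)$, the sum being over the modified pairs.
\item If $G^w$ has a solution $F$ with $|F|<W/4$, then $G$ has a realization that modifies at most $|F|$ pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal cliques of an expansion are the expansions of the maximal cliques. An edge inside the class of $v$ lies in as many of them as $v$ does. This proves (i).

For (ii), let $G^*$ be the graph produced by $F$. Independently for each $v$, choose a uniformly random subset $R_v$ of its class, of size two if $v$ is thick and of size one otherwise. A given pair with ends in the classes of $u$ and $v$, possibly with $u=v$, is chosen with probability at most $4/(w(u)w(v))$. By the union bound, we can fix a choice in which no pair of $F$ lies inside a set $R_v$, or between $R_u$ and $R_v$ for a pair $uv$ that is not cheap.

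Make $u$ and $v$ adjacent in $G'$ when $R_u\cup R_v$ is a clique of $G^*$. Each pair on which $G'$ differs from $G$ is cheap, and accounts for a different modification of the same kind in $F$. A clique $K$ of $G'$ gives the clique $\bigcup_{v\in K}R_v$ of $G^*$. The cliques given by two distinct maximal cliques of $G'$ have no common extension. Therefore $G'\in\OV(p,q)$. If $v$ is thick, all the cliques arising at $v$ contain the edge $R_v$, so there are at most $q$ of them.
\end{proof}

To give a thick vertex \emph{capacity $c$}, where $1\le c\le q$, we attach $q-c$ heavy pendant vertices to it. When $p$ is finite, we give a light vertex capacity $c$ by attaching $p-c$ heavy pendant vertices. Each pendant edge is a maximal clique of every realization. We may therefore leave the pendant vertices out of all descriptions, and require instead that a vertex of capacity $c$ lie in at most $c$ maximal cliques.

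A template \emph{encodes} an instance of a decision problem \emph{with bound $K$} if it has no realization when the answer is no, and has a strong realization modifying at most $K$ pairs when the answer is yes. Our source problem is \emph{exact cover}: given a family $\mathcal F$ of subsets of $\{1,\dots,n\}$, does some subfamily partition $\{1,\dots,n\}$? It is \NP-hard. With parameter $n$ it is \WK-complete under polynomial parameter transformations, and no \WK-hard problem has a polynomial kernel unless \collapse~\cite{hermelin}. We assume that $n\ge2$, that the sets are distinct and nonempty, and that every element is in some set.

\begin{lemma}\label{lem:encode}
Consider polynomial-time constructions of templates whose vertices are all light or heavy.
\begin{enumerate}[(i)]
\item If one encodes exact cover with bound $K=n^{O(1)}$, then the modification problem is \WK-hard.
\item If one encodes an \NP-hard problem with a bound $K$ polynomial in the input length, then the modification problem is inapproximable as in Theorem~\ref{thm:more}.
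\end{enumerate}
\end{lemma}
\begin{proof}
The realizations of such a template do not depend on $W$. By Lemma~\ref{lem:expand}, the optimum for $G^w$ is at most $K$ on yes-instances and at least $W/4$ on no-instances. Take $W=4K+1$ and $k=K$ for (i), and $W=4(K+1)^c+1$ for (ii).
\end{proof}

Part (ii) follows the approach of Bliznets et al.~\cite{bliznets} to inapproximability. For most reductions we first rewrite exact cover with binary selection trees, a device used for edge modification in~\cite{kratsch,caicai}. A \emph{system} consists of equations $x=y+z$ over the integers, each on three distinct $0/1$ variables, and of some \emph{designated} variables that must equal $1$. We also call the values $1$ and $0$ true and false.

\begin{proposition}\label{pro:system}
From an instance of exact cover one can construct in polynomial time a system that is solvable if and only if the answer is yes. Every variable occurs in at least one and at most $n$ equations, and every solution has $O(n^2)$ true variables.
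\end{proposition}
\begin{proof}
Take two copies of every set, with a variable for each copy. For each element, build a full binary tree of depth at most $n$ whose leaves are the variables of the copies containing it; there are between $2$ and $2^n$ of them. Give each inner node a new variable, equal to the sum of its two children, and designate the root. The equations of a tree say that its true variables form one path from the root to a leaf. Hence the solutions correspond to exact covers, and the bounds follow.
\end{proof}

\section{The kernel}\label{sec:kernel}

In this section $q=1$, $p$ is finite, and the problem is editing or deletion. If $k$ is or becomes $0$, we decide the instance directly. We begin with the sunflower rule for diamonds. This rule, the next two propositions, and the notion of a clean clique below are adapted from Cao et al.~\cite{cao}.

\begin{redrule}\label{rule}
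Suppose that $u$ and $v$ have $k+1$ disjoint pairs $\{x_i,y_i\}$ of common neighbors such that every set $\{u,v,x_i,y_i\}$ induces a diamond. Then modify $uv$ and decrease $k$ by one. If this modification is not permitted, answer no.
\end{redrule}

The diamonds have no pair in common except $uv$, so the rule is safe. It can be tested by a maximum matching computation in the common neighborhood of $u$ and $v$, or in its complement. From now on, the rule does not apply to $(G,k)$.

\begin{proposition}\label{pro:common}
Every pair in a solution of size at most $k$ has at most $3k$ common neighbors in $G$.
\end{proposition}
\begin{proof}
Suppose that a modified pair $uv$ has more. For each of the other modified pairs, discard one end different from $u$ and $v$. A set $Y$ of at least $2k+2$ common neighbors remains, and $uv$ is the only modified pair in $Y\cup\{u,v\}$. As the result is diamond-free, $Y$ is a clique if $uv$ is added and an independent set if $uv$ is deleted. In both cases Rule~\ref{rule} applies.
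\end{proof}

\begin{proposition}\label{pro:replace}
Let $G^*\in\OV(p,1)$, and let $X$ be a set in which every vertex outside $X$ has at most one neighbor. Replacing $G^*[X]$ by a cluster graph on $X$ gives a diamond-free graph, and does not change the subgraph induced by the neighborhood of any vertex outside $X$. If the isolated vertices of $G^*[X]$ stay isolated in the cluster graph, the result is in $\OV(p,1)$.
\end{proposition}
\begin{proof}
The neighborhood of a vertex outside $X$ contains at most one vertex of $X$, so it is unaffected. The neighborhood of $v\in X$ has a part outside $X$, which is unaffected, and a part inside $X$, which becomes a clique or empty. No edge joins the two parts. Under the last hypothesis, the number of components does not increase.
\end{proof}

A maximal clique of $G$ is \emph{clean} if every vertex outside it has at most one neighbor in it. An edge is \emph{clean} if it lies in a clean clique, which then consists of its ends and all their common neighbors. Other edges are \emph{dirty}. An edge is \emph{thin} if its ends have at most $5k$ common neighbors, and $T$ is the graph on $V(G)$ formed by the thin edges. Let $R$ consist of
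\begin{itemize}
\item the two ends of every thin dirty edge, and all their common neighbors; and
\item the center of every induced $K_{1,p+1}$.
\end{itemize}
Both $T$ and $R$ can be computed in polynomial time.

For the next three lemmas, let $(G,k)$ be a yes-instance. Choose a minimum solution $F$ and, subject to this, one with the fewest additions. Let $G^*$ be the resulting graph. The numbers of common neighbors of a pair in $G$ and in $G^*$ differ by at most $k$.

\begin{lemma}\label{lem:size}
The graph $T$ has maximum degree at most $8pk$, and $|R|\le21pk^2$.
\end{lemma}
\begin{proof}
A thin edge is either deleted or lies in a maximal clique of $G^*$ with at most $6k+2$ vertices. Hence all degrees in $T$ are at most $k+p(6k+1)\le8pk$.

Let $A$ be the set of ends of modified pairs, and let $B$ be the set of common neighbors in $G$ of modified pairs. Let $C$ be the union of the maximal cliques of $G^*$ that meet $A$ and have at most $6k+2$ vertices. By Proposition~\ref{pro:common},
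\[
|A\cup B\cup C|\le 2k+3k^2+2pk(6k+2)\le21pk^2 .
\]
We show that this set contains $R$. Every induced $K_{1,p+1}$ contains a modified pair, so its center is in $A\cup B$. If a thin dirty edge is deleted, its ends and their common neighbors are in $A\cup B$. Otherwise, let $U$ be the maximal clique of $G^*$ containing it. If $U$ missed $A$, it would be a clean clique of $G$. Thus $U\subseteq C$, and every common neighbor in $G$ of the ends of the edge is in $U\cup A$.
\end{proof}

\begin{lemma}\label{lem:add}
Both ends of every added edge are in $R$.
\end{lemma}
\begin{proof}
Let $v$ be an end of an added edge, and let $U$ be the maximal clique of $G^*$ containing this edge. By Proposition~\ref{pro:common}, $|U|-2\le4k$, so every edge of $G[U]$ is thin. Take a maximal clique $K$ of $G[U]$ that contains $v$. Then $K\ne U$.

Suppose that in $G$ every vertex of $U\setminus K$ has at most $|K|/2$ neighbors in $K$. Delete from $G^*$ all edges between $K$ and $U\setminus K$. By Proposition~\ref{pro:replace}, we obtain a graph in $\OV(p,1)$, unless $|K|=1$ or $|U\setminus K|=1$ isolates a vertex inside $U$; but isolating a vertex is also allowed by that proposition, so the result is in $\OV(p,1)$ in all cases. The new solution is no larger than $F$ and has fewer additions, a contradiction.

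Hence some $y\in U\setminus K$ has more than $|K|/2$, but fewer than $|K|$, neighbors in $K$. In particular it has at least two. Let $e$ be an edge of $K$ at $v$. A clean clique containing $e$ would contain $K$ and therefore $y$, which is impossible. Thus $e$ is thin and dirty, and $v\in R$.
\end{proof}

\begin{lemma}\label{lem:del}
Both ends of every deleted edge are within distance two of $R$ in $T$.
\end{lemma}
\begin{proof}
Let $K$ be any clean clique disjoint from $R$. By Lemma~\ref{lem:add}, every vertex outside $K$ has at most one neighbor in $K$ also in $G^*$. By Proposition~\ref{pro:replace}, we may restore all edges between the non-isolated vertices of $G^*[K]$. Since $F$ is minimum, these vertices already form a clique. Hence:
\begin{quote}
If $K$ is clean and disjoint from $R$, then $G^*[K]$ has no induced path on three vertices.\hfill$(*)$
\end{quote}

A deleted edge is thin by Proposition~\ref{pro:common}. If it is dirty, its ends are in $R$. Otherwise it lies in a clean clique $K$, all of whose edges are thin. It suffices to show that some vertex of $K$ is within distance one of $R$ in $T$.

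Suppose not, and let $G'$ be obtained from $G^*$ by restoring all edges of $K$. By Proposition~\ref{pro:replace}, $G'$ is diamond-free. Since $F$ is minimum, $G'$ has an induced $K_{1,p+1}$, and by the same proposition its center $v$ is in $K$. As $v\notin R$, no edge at $v$ was added, and $v$ is not the center of such a star in $G$. So two leaves $x,y$ form an edge of $G$ that was deleted and not restored.

The edge $xy$ is thin and has the common neighbor $v\notin R$, so it is clean. Its clean clique $K'$ contains $v$ and differs from $K$; hence $K\cap K'=\{v\}$. All edges of $K'$ are thin, so $K'$ is disjoint from $R$. But $xvy$ is an induced path in $G^*[K']$, contrary to $(*)$.
\end{proof}

It remains to turn these bounds into a kernel. As in~\cite{cygan}, we compress to an auxiliary problem and return by \NP-hardness.

\begin{lemma}\label{lem:kernel}
For every finite $p$, both $(p,1)$-editing and $(p,1)$-deletion have polynomial kernels.
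\end{lemma}
\begin{proof}
Apply Rule~\ref{rule} exhaustively, and answer no if a bound of Lemma~\ref{lem:size} fails. Let $Z$ be the set of vertices within distance two of $R$ in $T$; then $|Z|=O(k^4)$. By Lemmas~\ref{lem:add} and~\ref{lem:del}, it suffices to look for a solution inside $Z$.

Introduce a Boolean variable for the final adjacency of each pair in $Z$. Consider every set $Y\subseteq V(G)$ and every diamond or $K_{1,p+1}$ with vertex set $Y$ that agrees with $G$ on all pairs not inside $Z$. Write a clause forbidding its adjacencies on $Y\cap Z$. This takes polynomial time and produces $k^{O(p)}$ distinct clauses. The instance is a yes-instance if and only if at most $k$ permitted modifications of $G[Z]$ satisfy all the clauses. We have thus obtained an instance of size $k^{O(p)}$ of a problem in \NP.

Our two problems are \NP-hard, so this instance can be reduced back in polynomial time. Indeed, cluster editing and cluster deletion are \NP-hard~\cite{shamir}. Given an instance with budget $k\ge1$, make every vertex light with capacity $1$, set $W=4k+1$, and apply Lemma~\ref{lem:expand}.
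\end{proof}

\section{Lower bounds for bounded vertex overlap}\label{sec:finite}

In this section $p$ is finite. The templates are derived from line graphs. To keep the two levels apart, we say that an auxiliary graph $H$ has \emph{nodes} and \emph{links}, and we write $\delta(t)$ for the set of links at a node $t$. Some nodes are \emph{anchored}. The graph $L(H)$ has a vertex for each link, two links being adjacent when they share a node. For each anchored node $t$, it also has a heavy vertex $h_t$ with neighborhood $\delta(t)$. The \emph{star} $S_t$ is $\delta(t)$, together with $h_t$ if $t$ is anchored.

Even if $H$ has loops and parallel links, every clique of $L(H)$ lies in a star or contains the three links of a triangle of $H$. No vertex $h_t$ is adjacent to all three links of a triangle. If $H$ is simple, the three links form a maximal clique.

\subsection{Editing}

Here a large clique stores information by splitting in two. Let $H$ be simple, with every node anchored and declared either \emph{rigid} or \emph{flexible}. A \emph{coloring} $\chi$ gives each link a color in $\{0,1\}$ at each of its two ends, using only $0$ at rigid nodes. It is \emph{good} if every triangle has a node at which its two links have different colors. (This amounts to making $H$ triangle-free by splitting each flexible node at most once; see Firbas and Sorge~\cite{firbas} for related problems.)

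Obtain the template $L(H,\chi)$ from $L(H)$ by making two links nonadjacent if they have different colors at their common node. Links are light and have capacity $2$. The vertex $h_t$ has capacity $2$ if $t$ is flexible, and $1$ if $t$ is rigid.

\begin{proposition}\label{pro:color}
Let $q\ge2$, and let $\chi_0$ be any coloring. If $\chi$ is good, then $L(H,\chi)$ is a realization of $L(H,\chi_0)$ for editing. Conversely, if a realization exists, then so does a good coloring.
\end{proposition}
\begin{proof}
If $\chi$ is good, every maximal clique of $L(H,\chi)$ consists of some $h_t$ and the links of one color at $t$. All capacities are respected, and each edge is in at most two maximal cliques.

Now consider a realization. Number the maximal cliques containing $h_t$ by $0$ and, if there is a second one, $1$. A link $tt'$ lies in a maximal clique with $h_t$ and in a different one with $h_{t'}$. By its capacity, it lies in no other. Color it at $t$ and at $t'$ by the numbers of these cliques. If a triangle had equal colors at each of its nodes, its links would form a clique. A maximal clique containing them would contain no $h_t$, a contradiction.
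\end{proof}

\begin{lemma}\label{lem:edit}
For $2\le q\le p<\infty$, exact cover can be encoded in $(p,q)$-editing with light and heavy vertices and bound $n^{O(1)}$.
\end{lemma}
\begin{proof}
Each flexible node $t$ will own some Boolean variables. Its \emph{terms} are $0$, $1$, these variables, and their negations. For each term $\alpha$, add a rigid node $r_{t,\alpha}$, linked to $t$ and to $r_{t,\bar\alpha}$. In a good coloring, we may swap the colors at $t$ so that the link to $r_{t,0}$ has color $0$ there. The triangles $t\,r_{t,\alpha}\,r_{t,\bar\alpha}$ then ensure that there is an assignment to the variables of $t$ under which the link to $r_{t,\alpha}$ has color $\alpha$ at $t$, for every term $\alpha$.

A \emph{test} between flexible nodes $t$ and $t'$ is specified by four pairs $(\alpha_i,\beta_i)$, where $\alpha_i$ is a term of $t$ and $\beta_i$ is a term of $t'$. It consists of the link $tt'$ and four rigid nodes $s_i$, where $s_i$ is linked to $t$, $t'$, $r_{t,\alpha_i}$, and $r_{t',\beta_i}$. In a good coloring, $ts_i$ has color $\bar\alpha_i$ at $t$, and $t's_i$ has color $\bar\beta_i$ at $t'$. The triangle $tt's_i$ therefore excludes exactly the pair of colors $(\bar\alpha_i,\bar\beta_i)$ for the link $tt'$. So this link can be colored if and only if the four pairs $(\alpha_i,\beta_i)$ do not take four distinct values. We use two tests:
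\[
\begin{array}{ll}
(0,0),\ (1,1),\ (\alpha,\beta),\ (\bar\alpha,\bar\beta) & \text{expresses } \alpha=\beta;\\
(0,0),\ (0,1),\ (\alpha,0),\ (\beta,\gamma) & \text{expresses } \neg(\alpha\wedge\beta\wedge\gamma).
\end{array}
\]

Take the system of Proposition~\ref{pro:system}. For each variable $x$, create a flexible node $t_x$ owning $x$. If $x$ is designated, link $r_{t_x,x}$ to $r_{t_x,0}$, which forces $x=1$. For each equation $x=y+z$ and each of the five assignments violating it, create a flexible node $t$ owning two new variables $y',z'$. Tests of the first kind with $t_y$ and $t_z$ express $y'=y$ and $z'=z$. A test of the second kind with $t_x$ excludes the violating assignment. The flexible nodes induce a simple bipartite graph, so the only triangles of $H$ are those just used. Hence a good coloring gives a solution of the system.

For any assignment $\sigma$ to the variables of the system, define a coloring $\chi_\sigma$ as described above, with $y'=y$ and $z'=z$. Color each link $tt'$ of a test by the first pair of colors that is not excluded, or by $(0,0)$ if all are excluded. If $\sigma$ is a solution, $\chi_\sigma$ is good. Our template is $L(H,\chi_0)$, where $0$ is the all-zero assignment. The colorings $\chi_\sigma$ and $\chi_0$ differ only on links at nodes that own a true variable. For a solution $\sigma$ there are $n^{O(1)}$ such nodes, and all degrees in $H$ are $O(n)$. Proposition~\ref{pro:color} completes the proof.
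\end{proof}

\subsection{Completion}

For completion, information is stored by merging cliques. In both constructions the template is $L(H)$, and every link is light with capacity $2$. Given a realization, choose for each node $t$ a maximal clique $Q_t\supseteq S_t$, and write $t\sim t'$ if $Q_t=Q_{t'}$. If $t$ is anchored, then $Q_t=S_t$. Every node will have at least two links, and two nodes will share at most one. Consequently, \emph{an anchored node is equivalent to no other node}.

To \emph{separate} two nodes, we join them by a path of length three whose inner nodes are new and anchored.

\begin{lemma}\label{lem:comp2}
For $2\le q\le p<\infty$, exact cover can be encoded in $(p,q)$-completion with light and heavy vertices and bound $n^{O(1)}$.
\end{lemma}
\begin{proof}
Take the system of Proposition~\ref{pro:system}. The gadget of a variable $x$ is a link $a_xb_x$. If $x$ is designated, add an anchored node linked to $a_x$ and $b_x$. The gadget of an equation $x=y+z$ is a cycle $t_0t_1t_2t_3$, whose links $t_0t_1$, $t_1t_2$, and $t_2t_3$ are \emph{copies} of $x$, $y$, and $z$. Separate $t_3$ from $t_0$ and from $t_1$. For each copy $tt'$ of a variable $v$, add the links $a_vt$ and $b_vt'$, and separate the two ends of each of them.

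Consider a realization, and call a link \emph{contracted} if its ends are equivalent. We claim that no cycle, and no path with equivalent ends, has exactly three uncontracted links. Otherwise these links join three distinct equivalence classes cyclically, so they are pairwise adjacent. Each lies in the maximal cliques of its two classes and, by its capacity, in no other. Then no maximal clique contains all three, which is absurd.

By the claim, separated nodes are inequivalent. Let $x=1$ when $a_xb_x$ is contracted. Applied to the triangle at a designated variable, the claim shows that this variable is true. Applied to the cycle $a_vb_vt't$, it shows that a copy of $v$ is contracted exactly when $v$ is true. Applied to an equation gadget, it shows that the number of true variables among $x,y,z$ is not one. Finally, $y$ and $z$ are not both true, because $t_1\not\sim t_3$. Thus $x=y+z$.

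Conversely, take a solution of the system. For each true variable $x$, identify the ends of $a_xb_x$ and the ends of each copy of $x$, keeping loops and parallel links. The resulting multigraph $H'$ has no triangle, for the following reasons.
\begin{itemize}
\item Separated nodes remain distinct, and the extra node of a designated variable has only one neighbor. So no triangle contains an anchored node.
\item Each gadget remains a $4$-cycle or has at most two nodes. So no triangle lies within a gadget.
\item Links between gadgets join a variable to an equation. So no triangle meets three gadgets.
\item A triangle meeting two gadgets would use both links $a_vt$ and $b_vt'$ between them, with exactly one of the pairs $\{a_v,b_v\}$ and $\{t,t'\}$ identified. This does not happen.
\end{itemize}
Hence all maximal cliques of $L(H')$ are stars, and $L(H')$ is a realization. Every added edge joins two links at identified nodes, and there are $n^{O(1)}$ such links.
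\end{proof}

When $q=1$, parallel links create diamonds and the last construction fails. We instead make all the choices at the start and verify them with conjunctions.

\begin{lemma}\label{lem:comp1}
For $2\le p<\infty$, exact cover can be encoded in $(p,1)$-completion with light and heavy vertices and bound $n^{O(1)}$.
\end{lemma}
\begin{proof}
An exact cover exists if and only if there is a $0/1$ matrix $(z_{ij})$ of order $n$ such that
\begin{enumerate}[(a)]
\item for each $i$, row $i$ is the characteristic vector of a set of $\mathcal F$ containing $i$; and
\item for all $i,j,\ell$, if $z_{ij}=1$ then $z_{i\ell}=z_{j\ell}$.
\end{enumerate}
Each of these $O(n^3)$ conditions is checked by a decision tree of depth $O(n)$ and polynomial size; for (a), use the prefix tree of the allowed rows. We may assume that each tree makes at least one query and that no path queries a variable twice.

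Create a node $r$. For each literal $\lambda$, create a path $a_\lambda c_\lambda b_\lambda r$. For each variable $z$, separate $a_z$ from $a_{\bar z}$, and add one link with the \emph{three} ends $r,a_z,a_{\bar z}$. The definition of $L(H)$ applies to such links unchanged. We call $r$ and the nodes $c_\lambda$ \emph{wires}. A \emph{gate} on two distinct input wires consists of new nodes $g,g'$, each linked to both inputs, and a new wire, its \emph{output}, linked to $g$ and $g'$.

For a node $\tau$ of a decision tree, let $\Lambda_\tau$ contain the constant $1$ and the literals of all variables not queried strictly above $\tau$. We define a wire $u(\tau,\lambda)$ for each $\lambda\in\Lambda_\tau$. At the root, $u(\tau,1)=r$ and $u(\tau,\lambda)=c_\lambda$. If the child $\tau'$ of $\tau$ is reached when the literal $\mu$ is true, then $u(\tau',\lambda)$ is the output of a new gate on $u(\tau,\lambda)$ and $u(\tau,\mu)$. Finally, we anchor $u(\tau,1)$ for every rejecting leaf $\tau$.

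Consider a realization, which is diamond-free. If a path of length two or three has equivalent ends, then all its nodes are equivalent. For length two, the clique of the middle node shares two vertices with the clique $Q$ of the ends. For length three, the middle link has two neighbors in $Q$ and so belongs to $Q$; the clique of each inner node then shares two vertices with $Q$. In particular, $a_z\not\sim a_{\bar z}$.

By the capacity of the link with three ends, one of $a_z,a_{\bar z}$ is equivalent to $r$. Make the corresponding literal true. Then $c_\lambda\sim r$ for every true literal $\lambda$. If both inputs of a gate are equivalent to $r$, then so are $g$, $g'$, and the output. By induction, $u(\tau,\lambda)\sim r$ whenever $\tau$ is reached and $\lambda$ is true. Since anchored nodes are not equivalent to $r$, no rejecting leaf is reached.

Conversely, take a matrix satisfying (a) and (b). Call $u(\tau,\lambda)$ true if $\tau$ is reached and $\lambda$ is true. Thus an output is true exactly when both inputs are. Merge into a single node $r^*$ all true wires, the nodes $a_\lambda,b_\lambda$ of true literals, and the nodes $g,g'$ of gates with true output. No anchored node is merged. In the resulting multigraph $H'$, every link has at most two ends, and the following hold.
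\begin{itemize}
\item Every node other than $r^*$ has at most one link to $r^*$, and false wires have none.
\item Each separating path becomes part of a chordless $4$-cycle through $r^*$, with its inner nodes of degree two.
\item Every other link avoiding $r^*$ joins a false wire to a node that is not a wire.
\end{itemize}
So $H'$ has no triangles and, apart from loops, no parallel links. Hence every link is in at most two maximal cliques of $L(H')$, while every edge and every $h_t$ is in one. Thus $L(H')$ is a realization. There are $n^{O(1)}$ true wires, each an input of $n^{O(1)}$ gates. So $r^*$ has $n^{O(1)}$ links, and all added edges are between them.
\end{proof}

\subsection{Deletion}

For deletion we use intermediate weights, so that some pairs of non-heavy vertices also become too expensive to modify.

\begin{lemma}\label{lem:deletion}
For $3\le q\le p<\infty$, the $(p,q)$-deletion problem is \WK-hard and is inapproximable as in Theorem~\ref{thm:more}.
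\end{lemma}
\begin{proof}
Let $W=m^3$, where $m\ge2$ is chosen later. Every node is anchored. Each link has a \emph{level} $i\in\{0,1,2,3\}$ and weight $m^i$, so two links form a cheap pair exactly when their levels sum to at most two. Links of levels $2$ and $3$ are thick, and we give them capacity $3$. There are three gadgets.
\begin{itemize}
\item An \emph{arrow} $t\to t'$ is a triangle $tt'o$, where $o$ is a new node. The link $to$ has level $3$, and the other two have level $1$.
\item A \emph{fork} $t\to(t_1,t_2)$ is a triangle $tt_1t_2$. The link $t_1t_2$ has level $0$, and the other two have level $2$.
\item A \emph{conflict} between two nodes is a link of level $3$.
\end{itemize}
In an arrow or fork, $t$ is the \emph{tail}, and $t'$, $t_1$, $t_2$ are \emph{heads}. The two links of the triangle at a head form an \emph{inlet} of that head, which we order arbitrarily. The inlets are the only cheap pairs in the triangle. To \emph{split} a node is to delete from $L(H)$ all edges between first members and second members of its inlets.

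Take the system of Proposition~\ref{pro:system}, and create a node $t_x$ for each variable. For an equation $x=y+z$, create nodes $f,f_y,f_z,c_y,c_z,g_y,g_z$. Add the arrow $t_x\to f$, the fork $f\to(f_y,f_z)$, and a conflict between $c_y$ and $c_z$. For $v\in\{y,z\}$, add the arrows
\[
f_v\to t_v,\qquad t_v\to c_v,\qquad t_v\to g_v,\qquad g_v\to t_x .
\]
The graph $H$ is simple, and its only triangles are the arrows and forks. Each node has either a single inlet, from a fork, or only inlets from arrows. Hence splitting deletes only cheap pairs. Every $t_x$ has an inlet. The template is $L(H)$ with the nodes of the designated variables split.

Consider a realization, and call $t$ \emph{broken} if $\delta(t)$ is not a clique. Suppose that the tail $t$ of an arrow or fork is broken. Let $e$ be the link $to$ or $tt_1$, respectively. It forms no cheap pair with another link at $t$; for a fork, note that the links at $f$ have levels $1,1,2,2$. So $e$ is adjacent to both members of a nonadjacent pair in $\delta(t)$, and it lies in two maximal cliques containing $h_t$. It lies in a third with the heavy vertex of its other end. By its capacity, the three links of the triangle cannot form a clique, so a head is broken. Similarly, the ends of a conflict are not both broken, since its link would lie in four maximal cliques.

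Let $x=1$ when $t_x$ is broken. The designated variables are true. For each equation, the gadgets show that $x$ implies $y\vee z$, that each of $y,z$ implies $x$, and that $y,z$ are not both true. Thus $x=y+z$.

Conversely, take a solution. Split $t_x$ for each true variable $x$. In each equation, split $f$ if $x=1$, and split $f_v,c_v,g_v$ if $v=1$. Then every split tail has a split head, and no conflict has both ends split. Each $h_t$ lies in at most two maximal cliques. A link $e$ at $t$ lies in one maximal clique inside $S_t$, unless $t$ is split and $e$ is in no inlet of $t$, in which case it lies in two. Hence a conflict link lies in at most three maximal cliques. For a link of a triangle, the exception can occur only at the tail, and then the triangle is no longer a clique. So such a link also lies in at most three. We have a strong realization that modifies at most $K=n^{O(1)}$ pairs, each of weight product at most $m^2$. With $m=4K+1$ and $k=Km^2<W/4$, Lemma~\ref{lem:expand} gives a polynomial parameter transformation from exact cover.

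For inapproximability, we encode \textsc{3-sat}, with three distinct literals in each clause. We use only arrows and conflicts, and make the links of level $1$ light. Create a node for each literal, with a conflict between complementary literals. For each clause, create a triangle of light links on three new nodes, and give one of these links capacity $2$. Add an arrow from each of the three nodes to a different literal of the clause. The two links of the clause triangle at each of its nodes form an inlet. The template is $L(H)$.

In a realization, the link of capacity $2$ already lies in maximal cliques with two heavy vertices. So the clause triangle is not a clique, one of its nodes is broken, and so is a literal of the clause. By the conflicts, the broken literals extend to a satisfying assignment. Conversely, given such an assignment, split the true literals and the clause nodes pointing to them. The preceding count applies, and each link of a clause triangle lies in exactly two maximal cliques. Lemma~\ref{lem:encode}(ii) completes the proof.
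\end{proof}

\section{Lower bounds for unbounded vertex overlap}\label{sec:infinite}

When $p=\infty$, light vertices are unconstrained, so we store the variables in edges. One construction, with two choices of a four-vertex gadget, handles all three problems.

\begin{lemma}\label{lem:infinite}
For $q\ge2$, exact cover can be encoded in each of $(\infty,q)$-deletion, completion, and editing with light and heavy vertices and bound $n^{O(1)}$.
\end{lemma}
\begin{proof}
Take the system of Proposition~\ref{pro:system}. The light vertices are divided into \emph{pieces}. The piece of a variable $x$ consists of two vertices $u_x,v_x$ and a set $D_x$. The set $D_x$ is a union of disjoint pairs, called \emph{ports}, one for each equation containing $x$. The piece of an equation $x=y+z$ has four vertices $a,b,c,d$, and three of its pairs are ports:
\begin{center}
\begin{tabular}{llll}
\toprule
problem & ports of $x,y,z$ & fixed edges & ``true'' means\\
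\midrule
completion, editing & $bc,\ ac,\ bd$ & $ab,\ cd$ & present\\
deletion & $bc,\ ab,\ cd$ & $ac,\ ad,\ bd$ & absent\\
\bottomrule
\end{tabular}
\end{center}
The two ports belonging to one occurrence of a variable are \emph{partners}. The four pairs between two partners are fixed edges, and so are all pairs between $\{u_x,v_x\}$ and $D_x$. The \emph{pairs of $x$} are $u_xv_x$, all pairs inside $D_x$, and the ports of $x$ in equation pieces. All remaining pairs of light vertices are fixed non-edges. If $x$ is designated, we also declare $u_xv_x$ fixed in its true state.

An assignment defines a graph on the light vertices, by putting all pairs of each variable in the state given by its value. For the template, use the assignment in which exactly the designated variables are true. Then add \emph{guards}, where a guard of a pair is a heavy vertex adjacent to both of its ends. We use
\begin{itemize}
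\item $q+1$ guards for each fixed non-edge;
\item $q-1$ guards, each of capacity $1$, for each fixed edge;
\item $q-1$ guards for each pair $u_xv_x$ that is not fixed; and
\item $q-2$ guards for each port.
\end{itemize}
Finally, for each equation piece, add a heavy vertex of capacity $2$ adjacent to its four vertices.

For an edge $e$ between light vertices, let $C(e)$ be its common neighborhood without its guards. The guards are isolated in the common neighborhood, so each accounts for one maximal clique containing $e$. In any realization, therefore, fixed non-edges are absent, and fixed edges are present by the capacities of their guards. Moreover, $C(e)$ is a clique or empty if $e$ is a fixed edge or an edge $u_xv_x$, and $C(e)$ has at most two maximal cliques if $e$ is a port.

Consider a realization and a port $e$ that is present. The set $C(e)$ is the union of two nonempty parts with no edges between them. One is the partner of $e$. The other lies in the piece of $e$ together with its heavy vertex, if it has one; it contains that heavy vertex or both $u_x$ and $v_x$. Both parts must be cliques. So the partner is present, and if $e\subseteq D_x$, then so is $u_xv_x$. Conversely, if $u_xv_x$ is present, then $D_x$ is a clique. Thus all ports of $x$ have the same state as $u_xv_x$, which we take as the value of $x$.

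We have also shown that the common neighbors of each edge of an equation piece, within that piece, form a clique. So the piece does not induce a diamond. By the capacity of its heavy vertex, it does not induce $P_4$ or $C_4$ either. Its possible states are as follows, where a paw is a triangle with a pendant edge.
\begin{center}
\begin{tabular}{llllll}
\toprule
true variables & none & exactly one & $x,y$ or $x,z$ & $y,z$ & all\\
\midrule
completion, editing & $2K_2$ & $P_4$ & paw & $C_4$ & diamond\\
deletion & $K_4$ & diamond & paw & $C_4$ & $P_4$\\
\bottomrule
\end{tabular}
\end{center}
The states that remain are exactly the solutions of $x=y+z$.

Now take a solution of the system. Its graph is obtained from the template by $n^{O(1)}$ permitted modifications. Each equation piece induces $2K_2$, $K_4$, or a paw; these are diamond-free and have at most two maximal cliques. Hence every heavy vertex respects its capacity and lies in at most $q$ maximal cliques, and so does every edge at a heavy vertex.

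It remains to check the edges $e$ between light vertices. If $e$ joins two partners, then $C(e)$ is contained in the pair formed by their other two vertices, which are adjacent. A variable piece is either a clique or a complete bipartite graph, so all pieces are diamond-free. If $e$ lies in a piece and is not a port, it has no common neighbor in another piece, and $C(e)$ is a clique or empty. If $e$ is a port, then $C(e)$ consists of one such clique and the partner of $e$, which is present. In every case $e$ lies in at most $q$ maximal cliques, so the graph is a realization.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:more}]
For $q=1$, deletion and editing have polynomial kernels by Lemma~\ref{lem:kernel} when $p$ is finite, and by~\cite{fellows} and~\cite{cao}, respectively, when $p=\infty$. A polynomial kernel for $(2,2)$-deletion is given in~\cite{fellows}. Completion to $\OV(1,1)$ or $\OV(\infty,1)$ is solvable in polynomial time, because every obstruction, an induced $P_3$ or diamond, has a unique missing edge.

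Lemma~\ref{lem:deletion} gives both conclusions of Theorem~\ref{thm:more} for deletion with $3\le q\le p<\infty$. In all other negative cases, they follow from Lemma~\ref{lem:encode} together with Lemmas~\ref{lem:edit}, \ref{lem:comp2}, \ref{lem:comp1}, and~\ref{lem:infinite}. Finally, \WK-hardness excludes a polynomial kernel unless \collapse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bliznets}
I.~Bliznets, M.~Cygan, P.~Komosa, and M.~Pilipczuk.
Hardness of approximation for $H$-free edge modification problems.
\emph{ACM Transactions on Computation Theory} 10, 2018.

\bibitem{caicai}
L.~Cai and Y.~Cai.
Incompressibility of $H$-free edge modification problems.
\emph{Algorithmica} 71, 2015.

\bibitem{cao}
Y.~Cao, A.~Rai, R.~B. Sandeep, and J.~Ye.
A polynomial kernel for diamond-free editing.
\emph{Algorithmica} 84, 2022.

\bibitem{survey}
C.~Crespelle, P.~G. Drange, F.~V. Fomin, and P.~A. Golovach.
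A survey of parameterized algorithms and the complexity of edge modification.
arXiv:2001.06867.

\bibitem{cygan}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, E.~J. van Leeuwen, and M.~Wrochna.
Polynomial kernelization for removing induced claws and diamonds.
\emph{Theory of Computing Systems} 60, 2017.

\bibitem{fellows}
M.~R. Fellows, J.~Guo, C.~Komusiewicz, R.~Niedermeier, and J.~Uhlmann.
Graph-based data clustering with overlaps.
\emph{Discrete Optimization} 8, 2011.

\bibitem{firbas}
A.~Firbas and M.~Sorge.
On the complexity of establishing hereditary graph properties via vertex splitting.
arXiv:2401.16296.

\bibitem{gramm}
J.~Gramm, J.~Guo, F.~H\"uffner, and R.~Niedermeier.
Graph-modeled data clustering: Exact algorithms for clique generation.
\emph{Theory of Computing Systems} 38, 2005.

\bibitem{hermelin}
D.~Hermelin, S.~Kratsch, K.~So{\l}tys, M.~Wahlstr\"om, and X.~Wu.
A completeness theory for polynomial (Turing) kernelization.
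\emph{Algorithmica} 71, 2015.

\bibitem{kratsch}
S.~Kratsch and M.~Wahlstr\"om.
Two edge modification problems without polynomial kernels.
\emph{Discrete Optimization} 10, 2013.

\bibitem{marx}
D.~Marx and R.~B. Sandeep.
Incompressibility of $H$-free edge modification problems: Towards a dichotomy.
\emph{Journal of Computer and System Sciences} 125, 2022.

\bibitem{shamir}
R.~Shamir, R.~Sharan, and D.~Tsur.
Cluster graph modification problems.
\emph{Discrete Applied Mathematics} 144, 2004.

\bibitem{tian}
K.~Tian, H.~Pan, and M.~Xiao.
A kernelization meta-theorem for $H$-free edge modification.
arXiv:2612.50795.

\bibitem{yuan}
H.~Yuan.
A kernel lower bound for claw-free edge completion.
arXiv:2612.20429.

\end{thebibliography}

\end{document}
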